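\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbb I}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Sharp Steady-State Bounds for Load Balancing beyond Coxian Service Times and the Sub-Halfin--Whitt Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ servers, each holding at most $b$ jobs, with Poisson arrivals at rate $\lambda N$. The only requirement on the dispatcher is that it picks a busy server with probability at most $\varepsilon$ whenever fewer than $\lambda N+\Delta$ servers are busy. For a class of service distributions that contains all phase-type distributions, we prove that the steady-state number of waiting jobs is $O(b(\varepsilon N+N/\min\{\Delta,\sqrt N\}))$, with an exponential tail, at every load $\lambda<1$. We also give matching lower bounds. This sharpens a theorem of Liu, Gong and Ying, which covers Coxian-2 service and $\lambda=1-N^{-\alpha}$ with $\alpha<1/2$. In their regime we treat arbitrary service distributions: if the dispatcher sees remaining service times, their bound extends exactly to the distributions with an exponential moment. At the Halfin--Whitt scale this is no longer enough, since with deterministic service a policy that always prefers idle servers can keep order $N$ jobs waiting. Finally, for phase-type service, infinite buffers and any $0<\alpha<1$, power-of-$d$-choices has vanishing waiting time if and only if $d/N^{\alpha}\to\infty$. The proofs compare the queue with its own past through a renewal equation.
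\end{abstract}

\section{Introduction}
The dispatcher of a large server farm must place each job on arrival, and a job sent to a busy server waits even if another server falls idle a moment later. Many dispatching rules therefore share one feature: they find an idle server with high probability whenever idle servers are plentiful. At other times they behave very differently. This paper asks what that one feature guarantees: \emph{for which loads and service distributions does it force the queues to be short, and how short?}

Liu, Gong and Ying \cite{LGY20} gave an answer for Coxian-2 service times and load $\lambda=1-N^{-\alpha}$ with $0<\alpha<1/2$. They consider all policies that pick a busy server with probability at most $N^{-1/2}$ whenever the busy fraction is at most $\lambda+\kappa\log N/\sqrt N$, for a specified constant $\kappa$. With at most $b$ jobs per server, their Theorem 1 bounds the total number $X$ of jobs by
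\begin{equation}\label{eq:old}
\E\left[\left(\frac XN-\lambda-\frac{k\log N}{\sqrt N}\right)_+\right]\le \frac{C}{\sqrt N\log N},\qquad k=\Theta(b).
\end{equation}
They leave open the extension to other service distributions and the need for finite buffers. We address both questions, remove the restriction on the load, and find the right order of the bound.

\subsection{Related Work}
The standard policies are join-the-shortest-queue (JSQ), join-the-idle-queue (JIQ) \cite{Lu11}, idle-one-first (I1F) \cite{GW19} and power-of-$d$-choices (Po$d$). For exponential service, Liu and Ying proved bounds that hold over a class of such policies, for $\alpha<1/2$ in \cite{LY20} and for $1/2\le\alpha<1$ in \cite{LY19}. The second paper gives $O(N^\alpha\log N)$ waiting jobs, and \cite{LY25} treats heterogeneous servers. Also for exponential service, Braverman \cite{Bra20} proved steady-state tightness for JSQ in the Halfin--Whitt regime $\alpha=1/2$, and Po$d$ with growing $d$ is studied in \cite{MBLW18,VCM22}.

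With other service distributions the system is usually not monotone. Foss and Stolyar \cite{FS17} proved zero waiting under JIQ for general service at fixed loads below $1/2$. Bramson, Lu and Prabhakar \cite{BLP12} analyzed Po$d$ with fixed $d$, assuming a decreasing hazard rate or a small load. The closest work is the sequel \cite{LGY22} to \cite{LGY20}. It covers Coxian distributions with finitely many phases, from each of which the job may leave, with finite buffers and $\alpha<1/2$. Its bound on the waiting probability is $O(N^{\alpha-1/2}/\log N)$.

The proofs in \cite{LGY20,LGY22} use Stein's method and iterated state space collapse. We start instead from a convolution identity that Reed \cite[Proposition 2.1]{Reed09} found for the $G/GI/N$ queue. Its inversion by the renewal measure is also due to him \cite[Corollary 5.2]{Reed09}. Gamarnik and Goldberg \cite{GG13} bounded the stationary $GI/GI/N$ queue by the supremum of a process with negative drift, and our bound has a similar form. With a central queue, however, no server idles while a job waits. The main task here is to control such idleness while knowing almost nothing about the policy.

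\subsection{Main Contributions}
\begin{itemize}
\item Theorem \ref{thm:main} gives one exponential-moment bound for all loads, all finite buffer sizes and all \emph{regular} service processes, which include all phase-type ones. In the setting of \eqref{eq:old} it replaces $k\log N$ by $O(b+\log\log N)$, and it bounds the waiting probability by $O(b/\sqrt N)$ for every policy in the class. Theorem \ref{thm:lower} gives matching lower bounds on the mean queue.
\item The factor $b$ is necessary for the class as a whole. For policies that avoid long queues it disappears, and $b=\infty$ is allowed. This yields the exact zero-waiting condition for Po$d$ for all $0<\alpha<1$.
\item Theorem \ref{thm:general} treats arbitrary service distributions in the sub-Halfin--Whitt regime. With Theorem \ref{thm:lower}, it determines the distributions to which \eqref{eq:old} extends.
\item Some hypothesis on the service process is needed once $\alpha=1/2$. With deterministic service, a policy that always prefers idle servers can have a mean waiting time bounded away from zero.
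\end{itemize}

\section{Model and Main Results}
Jobs arrive as a Poisson process of rate $\Lambda=\lambda N$, where $0<\lambda<1$. Each of the $N$ servers works in first-come-first-served order and holds at most $b\ge2$ jobs. A job sent to a full server is blocked. Unless stated otherwise, $b$ is finite. The service time $S>0$ has distribution $F$ and mean one, and $\bar F=1-F$.

The service of a job is described by a right-continuous strong Markov process, its \emph{phase}, with lifetime $S$. These processes are independent copies of one another, drawn as services begin. The dispatcher may randomize and may use the whole history, including phases. It knows nothing about services that have not begun. For any $F$, the phase can be the elapsed or the remaining service time.

We call the service \emph{regular} if there are $\mu,a,c_0>0$ such that
\begin{itemize}
\item[(R1)] in every phase, service ends at a rate of at most $\mu$;
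\item[(R2)] from every phase, the remaining service time has a density of at least $c_0$ on $[a,4a]$.
\end{itemize}
Every phase-type service is regular, because its finitely many absorption densities are continuous and positive on $(0,\infty)$. With the elapsed time as phase, so is every $F$ whose hazard rate is bounded, and is bounded away from zero at large ages. Examples are the inverse Gaussian distributions and the gamma distributions with shape at least one. Condition (R2) implies that $S$ has an exponential moment and that $3ac_0\le1$.

Let $B(t)$ be the number of busy servers, $Q(t)$ the number of waiting jobs, and $X(t)=B(t)+Q(t)$. Paths are right-continuous. A \emph{steady state} is a stationary version of the system on the whole time axis, and we write $B,Q,X$ for the values at time $0$. Our upper bounds hold for every steady state. For JSQ and Po$d$ with $b=\infty$, one exists by \cite{Bramson11}.

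For an integer $m$ with $\Lambda<m\le N$ and for $\varepsilon\in[0,1]$, let $\Pi(m,\varepsilon)$ be the set of policies with the following property.
\begin{quote}
An arrival that finds fewer than $m$ busy servers is sent to a busy server with conditional probability at most $\varepsilon$, given the history.
\end{quote}
Set
\[
\Delta=m-\Lambda,\qquad \delta=\min\{\Delta,\sqrt N\},\qquad \Phi=\varepsilon N+\frac N\delta .
\]
A policy \emph{avoids long queues} if an arrival at time $t$ is sent to a server holding more than $2X(t-)/N$ jobs with conditional probability at most $N^{-3}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the service process and may change from one use to the next.

\begin{theorem}\label{thm:main}
Suppose that the service is regular and the policy is in $\Pi(m,\varepsilon)$.
\begin{itemize}
\item[(a)] For every finite $b$,
\[
\E\exp\left\{\frac{c\delta}{N}\Big(\max\{Q,\,X-\Lambda\}-Cb\Phi\Big)\right\}\le C .
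\]
In particular, $\E Q\le Cb\Phi$.
\item[(b)] If the policy avoids long queues and $\Phi\le cN$, then $\E Q\le C\Phi$ for every $b\le\infty$.
\end{itemize}
\end{theorem}

The theorem applies to the following policies.
\begin{itemize}
\item {\bf The class of \cite{LGY20}} is contained in $\Pi_\kappa:=\Pi(\lceil\Lambda+\kappa\sqrt N\log N\rceil,N^{-1/2})$. When $\kappa\log N\ge1$, part (a) gives, for all $x\ge0$,
\begin{equation}\label{eq:new}
\E\left[\left(\frac XN-\lambda-\frac{Cb+x}{\sqrt N}\right)_+\right]\le\frac{Ce^{-cx}}{\sqrt N}.
\end{equation}
The right side of \eqref{eq:old} is reached at $x=O(\log\log N)$.
\item {\bf JSQ, JIQ and I1F} use an idle server whenever there is one, so they are in $\Pi(N,0)$. JSQ avoids long queues.
\item {\bf Po$d$} joins the shortest of $d$ queues sampled uniformly with replacement. It is in $\Pi(\lceil(\Lambda+N)/2\rceil,e^{-d(1-\lambda)/2})$. At most half of the servers hold more than $2X/N$ jobs, so it avoids long queues if $d\ge3\log_2N$.
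\end{itemize}

The next theorem makes no assumption on the service process beyond $\E S=1$.

\begin{theorem}\label{thm:general}
Let $T,x\ge1$ satisfy $25T(\varepsilon N+x)\le\Delta$. Under every policy in $\Pi(m,\varepsilon)$,
\[
\Pp\Big(Q>(6T+44b)(\varepsilon N+x)+4bN\,\E(S-T)_+\Big)\le 4bNe^{-x}+bN^2e^{-\Delta^2/(48N)} .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\lambda\ge1/2$.
\begin{itemize}
\item[(a)] If $\varepsilon\Lambda\ge2$, some policy in $\Pi(N,\varepsilon)$ has $\E Q\ge(b-1)\varepsilon\Lambda/8$.
\item[(b)] If the service is regular, $1\le\Delta\le c\sqrt N$ and $b\ge C$, some policy in $\Pi(m,0)$ has $\E Q\ge cbN/\Delta$.
\item[(c)] If the phase is the remaining service time, $N\ge C$ and $T\ge1$, some policy in $\Pi(N,\varepsilon)$ has
\[
\E Q\ge\frac{N}{100}\min\{\varepsilon T,\ \E(S-T-1)_+\}-1 .
\]
\item[(d)] If $S\equiv1$, $b=3$, $N\ge C$ and $N-\Lambda\le c\sqrt N$, some policy in $\Pi(N,0)$ has $\E Q\ge cN$.
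\end{itemize}
The constants in (c) and (d) are absolute.
\end{theorem}

Both $\Pi(N,\varepsilon)$ and $\Pi(m,0)$ are contained in $\Pi(m,\varepsilon)$. Hence, for regular service, $\lambda\ge1/2$, $\Delta\ge1$ and $b,N\ge C$,
\[
cb\Phi\le\sup_{\Pi(m,\varepsilon)}\E Q\le Cb\Phi\qquad\text{whenever }\varepsilon\ge N^{-1/2}\text{ or }\Delta\le c\sqrt N .
\]

Let $\Pp(\mathcal W)$ be the fraction of arrivals sent to a busy server, blocked jobs included. Let $\E W$ be the mean waiting time of an admitted job.

\begin{cor}\label{cor:wait}
Suppose that the service is regular, $\lambda\ge1/2$ and $\varepsilon\le1/2$. Under every policy in $\Pi(m,\varepsilon)$,
\[
\Pp(\mathcal W)+\E W\le Cb\left(\varepsilon+\frac1\delta\right).
\]
Under the hypotheses of Theorem \ref{thm:main}(b), the factor $b$ can be omitted. In particular, let $\lambda=1-N^{-\alpha}$ with $0<\alpha<1$. If $dN^{-\alpha}\ge C$ and $N$ is large, then Po$d$ satisfies
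\[
\Pp(\mathcal W)+\E W\le C\left(e^{-dN^{-\alpha}/2}+N^{-\min\{1/2,\,1-\alpha\}}\right)\qquad\text{for every }b\le\infty .
\]
For $b=\infty$, each of $\Pp(\mathcal W)$ and $\E W$ tends to zero if and only if $dN^{-\alpha}\to\infty$.
\end{cor}

\begin{cor}\label{cor:general}
Fix $b$ and any $F$ with mean one, and let the phase be the remaining service time.
\begin{itemize}
\item[(a)] Let $\varphi=\min_{T\ge1}\{\varepsilon T+\E(S-T)_+\}$. If $N\ge2$, $\lambda\ge1/2$, $\varepsilon N\ge C\log N$ and $\Delta\ge C\max\{N\varphi,\sqrt{N\log N}\}$, then
\[
cN\varphi\le\sup_{\Pi(m,\varepsilon)}\E Q\le CN\varphi .
\]
Here the constants depend only on $b$.
\item[(b)] Let $\lambda=1-N^{-\alpha}$ with $0<\alpha<1/2$, and fix $\kappa>0$. Then $\E W\to0$ uniformly over $\Pi_\kappa$. If $\E e^{\gamma S}<\infty$ for some $\gamma>0$ and $\kappa\ge50/\gamma$, then for some constant $k$ the left side of \eqref{eq:old} is $e^{-\Omega(\log^2N)}$ uniformly over $\Pi_\kappa$. If $S$ has no exponential moment, then for every $k$ its supremum over $\Pi_\kappa$ is not $O(\log N/\sqrt N)$.
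\end{itemize}
\end{cor}

Theorems \ref{thm:general} and \ref{thm:lower} and the corollaries are proved in Appendices \ref{app:general}, \ref{app:lower} and \ref{app:cor}.

\section{Proof of Theorem \ref{thm:main}}
The proof has three ingredients. A renewal representation shows that, when at least $m$ servers are busy, the queue lies below an average of its past values, up to noise. Fluctuation bounds show that at other times the queue drains, unless few buffers are occupied. A backward comparison combines these two facts.

\subsection{Renewal Representation}
Write $Y(s,t]=Y(t)-Y(s)$ and $Y*F(t)=\int Y(t-x)F(dx)$. An arrival is \emph{crowded} if it finds at least $m$ busy servers. It is a \emph{leak} if it is not crowded but is sent to a busy server. A \emph{release} is the start of service of a job that has waited. Let $A,K,D,V,L,O$ count arrivals, service starts, departures, releases, leaks and blocked jobs, respectively. The intensity of $L$ is at most $\varepsilon N$, and
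\begin{equation}\label{eq:slide}
Q(t)-Q(s)\le L(s,t]-V(s,t]\qquad\text{if $(s,t]$ contains no crowded arrival.}
\end{equation}
Almost surely no departure coincides with an arrival, so $B(s)\ge m$ at each crowded arrival time $s$.

Even if $b=\infty$, we have $Q(t)=o(|t|)$ almost surely as $t\to-\infty$. Indeed, the stationary sequence $Q(n+1)-Q(n)$ is bounded above by $A(n,n+1]$. By the ergodic theorem $Q(-n)/n$ has an almost sure limit, and by stationarity it tends to zero in probability. Between integers, $Q$ grows only by arrivals.

We use two standard exponential inequalities. If a counting process $Y$ has intensity at most $r$ and $g\ge0$ is deterministic, then
\begin{equation}\label{eq:poisson}
\E\exp\int g\,dY\le\exp\left(r\int(e^{g}-1)\,dt\right).
\end{equation}
Next, let $k_j$ be the successive service starts and $S_j$ the corresponding service times. For deterministic $\psi$, put $\hat\psi(k)=\log\E e^{\psi(k,S)}$. If the following sum converges absolutely, then
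\begin{equation}\label{eq:mart}
\E\exp\sum_j\big[\psi(k_j,S_j)-\hat\psi(k_j)\big]\le1 .
\end{equation}
To see this, keep only the starts after a fixed time. Given the history up to that time, the arrivals, the dispatcher's randomization and all earlier service processes, $k_j$ is determined and $S_j$ has distribution $F$. So the partial products form a martingale, and Fatou's lemma gives \eqref{eq:mart}. The same argument allows jobs to be omitted by any rule that is applied before their service is drawn.

Define the stationary noise process
\[
Z(t)=B(t)-\Lambda+\int_{(-\infty,t]}\bar F(t-s)\,\big(A(ds)-K(ds)\big).
\]
The first part of the next lemma is the form that Reed's identity \cite{Reed09} takes in our model.

\begin{lemma}\label{lem:Z}
For any service process,
\begin{equation}\label{eq:reed}
X=\Lambda+Z+Q*F-(O-O*F)\le\Lambda+Z+Q*F ,
\end{equation}
and $\E e^{uZ(0)}\le e^{3Nu^2}$ for $0\le u\le1/2$.
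\end{lemma}
\begin{proof}
The increments of $A-K$ equal those of $Q+O$. By Fubini's theorem, the integral in the definition of $Z$ is $(Q+O)-(Q+O)*F$. This gives \eqref{eq:reed}.

Let $P=\sum_{k_j\le0}\bar F(-k_j)$. Applying \eqref{eq:mart} with $\psi(k,x)=\log(1+u)\ind\{k\le0<k+x\}$ gives $\E[(1+u)^Be^{-uP}]\le1$. Since $B\le N$ and $u-\log(1+u)\le u^2/2$, we get $\E e^{u(B-P)}\le e^{Nu^2/2}$. The rest of $Z(0)$ is a centered Poisson integral. As $\int\bar F^2\le1$, its moment generating function is at most $e^{Nu^2}$ for $0\le u\le1$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For the rest of this section the service is regular. We use Stone's decomposition \cite{Stone66}, in the form given in \cite[Chapter VI, Sections 1--2]{Asm03}. If $F$ has a density, mean one and an exponential moment, then $\sum_{n\ge0}F^{*n}$ equals Lebesgue measure on $[0,\infty)$ plus a finite signed measure $\rho$, and $|\rho|$ has an exponentially decaying tail. The renewal equation then says that $\bar F(x)\,dx+\rho-\rho*F$ is the unit mass at zero.

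For $Y$ of at most linear growth, put $\mathcal UY(t)=\int_0^tY(s)\,ds+Y*\rho(t)-Y*\rho(0)$. The preceding identity gives
\begin{equation}\label{eq:inverse}
\mathcal UY-(\mathcal UY)*F=Y,\qquad \mathcal U(Y-Y*F)=Y-Y(0).
\end{equation}
The supremum of $|Z|$ over a unit interval is integrable, so $Z$ has at most linear growth. We define
\[
H=\mathcal UZ,\qquad\text{so that}\qquad H(0)=0\quad\text{and}\quad H-H*F=Z .
\]

\subsection{Fluctuation Bounds}
Call a right-continuous process $Y$ of locally bounded variation \emph{tame} if
\[
\E\exp\int g\,dY\le\exp\left(CN\int g^2\,dt\right),\qquad \E\exp\int g\,|dY|\le\exp\left(CN\int g\,dt\right)
\]
for every deterministic step function $0\le g\le c$. Here a step function is a finite linear combination of indicators of bounded intervals $(s,t]$. For an interval $I$, let $Y^*(I)\ge0$ be the supremum of $Y(s,t]$ over $s\le t$ in the closure of $I$.

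\begin{lemma}\label{lem:chain}
Let $Y$ be tame, and let $I_1,\dots,I_n$ be disjoint deterministic intervals of common length $\ell\ge1/N$. There is $C_1$, depending only on the constants in the definition of tameness, such that
\[
\E\exp\left(\frac{1}{C_1\sqrt{N\ell}}\sum_{i=1}^nY^*(I_i)\right)\le e^{4n}.
\]
\end{lemma}

\begin{lemma}\label{lem:H}
The processes $H$ and $-H$ are tame. The variable $\Xi=\sup_{t\le0}\{|H(t)|-\delta|t|/8\}$ satisfies $\E e^{c\delta\Xi/N}\le C$.
\end{lemma}

Let $M\ge2$ be a constant to be fixed below, and set
\[
v=M\Phi,\qquad w=8v/c_0 .
\]
Until Section \ref{sec:finish} we assume $v\le N$. Then $\delta\ge M$, and $v\ge M\delta$ because $\delta^2\le N$.

Let $B_2(t)$ be the number of servers with a nonempty buffer. Divide time into \emph{blocks} $(na,(n+1)a]$. The \emph{window} of this block is $((n-3)a,(n-1)a]$. A block is \emph{low} if $B_2<w$ throughout its window. By (R2), a block that is not low has releases at a rate of order at least $v$. We give the low blocks an artificial release rate by setting
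\[
\hat V(dt)=V(dt)+4v\,\ind\{t\text{ is in a low block}\}\,dt,\qquad R(t)=L(t)-\hat V(t)-H(t)+2vt .
\]

\begin{lemma}\label{lem:R}
The process $R$ is tame, with constants that do not depend on $M$.
\end{lemma}

Appendix \ref{app:fluct} proves these three lemmas.

\subsection{Backward Comparison}
Define the almost surely finite variables
\[
\Psi=\sup_{t\le0}\{Q(t)-\delta|t|\},\qquad \Psi_0=\sup\{(Q(t)-\delta|t|/8)_+:\ t\le0,\ B_2(t)<w\},
\]
with $\Psi_0=0$ if the set is empty. Our goal is to bound $\Psi$ in terms of $\Psi_0$.

We first pay for the artificial releases with a bounded correction. Let $\cL$ be the union of the windows of the low blocks in $(-\infty,0]$. It is itself a union of blocks. For $t\le0$, put $\sigma(t)=\sup(\cL\cap(-\infty,t])$, with $\sup\emptyset=-\infty$, and
\[
\beta(t)=\begin{cases}0,&t\in\cL,\\ w-4v\,\big(2a-(t-\sigma(t))\big)_+,&t\notin\cL.\end{cases}
\]
Since $8av=ac_0w\le w$, we have $0\le\beta\le w$. The comparison function is
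\[
G(t)=Q(t)-H(t)-\frac{\delta|t|}4-\beta(t)-\Psi_0-\Xi,\qquad t\le0 .
\]
It is at most $Q(t)-\delta|t|/8$, so it is almost surely bounded above.

\begin{lemma}\label{lem:G}
The function $G$ has the following properties.
\begin{itemize}
\item[(i)] $G\le0$ on $\cL$.
\item[(ii)] If $s\notin\cL$ is a crowded arrival time, then $G(s)\le G*F(s)-3\delta/4$.
\item[(iii)] If $(s,t]$ lies in one block outside $\cL$ and contains no crowded arrival, then $G(t)-G(s)\le R(s,t]-v(t-s)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the definitions of $\Psi_0$ and $\Xi$.

For (ii), we first show that $\beta(s)\ge\beta*F(s)$. This is clear if $s-\sigma(s)\ge2a$, since then $\beta(s)=w$. Otherwise $\sigma(s)$ is the right endpoint of a window contained in $\cL$. Thus $s-x\in\cL$ for all $x\in[s-\sigma(s),s-\sigma(s)+2a)$. This interval meets $[a,4a]$ in length at least $a$, and $F$ has density at least $c_0$ there. Therefore
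\[
\beta*F(s)\le(1-ac_0)w=w-8av\le\beta(s).
\]
Next, \eqref{eq:reed} and $B(s)\ge m$ give $Q(s)-Q*F(s)\le Z(s)-\delta$. The term $-H$ cancels $Z(s)$, and the linear term contributes $\delta/4$ because $\E S=1$. This proves (ii).

On the closure of a block outside $\cL$, the function $\beta$ is nondecreasing. If the block is low, then $t-\sigma(t)\le2a$ on it, so $\beta$ grows at rate $4v$. By \eqref{eq:slide},
\[
G(t)-G(s)\le(L-\hat V-H)(s,t]+\frac\delta4(t-s).
\]
Since $\delta\le v$, (iii) follows.
\end{proof}

\begin{lemma}\label{lem:compare}
For a suitable constant $M$, there is a variable $Y\ge0$ with $\E e^{c\delta Y/N}\le C$ such that
\[
\Psi\le\Psi_0+w+2v+Y .
\]
\end{lemma}
\begin{proof}
Let $C_1$ be the constant of Lemma \ref{lem:chain} for $R$, and take $M=\max\{2,\,1/a,\,2\mu,\,(56C_1)^2\}$. Put $\ell=a/\lceil av/\delta\rceil$. Then
\[
\frac1N\le\frac{\delta}{2v}\le\ell\le\frac\delta v\le\frac1M,\qquad F(\ell)\le\mu\ell\le\frac12 .
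\]
Each \emph{cell} $I_i=(i\ell,(i+1)\ell]$, $i\le-1$, lies in one block. Define
\[
r_i=R^*(I_i),\qquad h_i=\sup_{t\in I_i}\left\{G(t)-\frac\delta4\Big(i+1-\frac t\ell\Big)\right\}.
\]
Thus $G\le h_i+\delta/4$ on $I_i$, and $G(i\ell)\le h_{i-1}$. If $I_i\subset\cL$, then $h_i\le0$.

\emph{Step 1: a recursion.} Let $I_i$ be outside $\cL$, and let $t\in I_i$. We claim that
\begin{equation}\label{eq:cell}
G(t)-\frac\delta4\Big(i+1-\frac t\ell\Big)\le r_i-\frac\delta4+\sum_{k\ge0}\pi(k)h_{i-k}
\end{equation}
for a probability vector $\pi$ that depends on $t$ and on the sample path.

If $(i\ell,t]$ has no crowded arrival, Lemma \ref{lem:G}(iii) gives $G(t)\le h_{i-1}+r_i-v(t-i\ell)$. As $v\ell\ge\delta/2$, \eqref{eq:cell} holds with $\pi(1)=1$. Otherwise let $s$ be the last crowded arrival in $(i\ell,t]$. Parts (iii) and (ii) give
\[
G(t)\le r_i+G(s)\le r_i+G*F(s)-3\delta/4 .
\]
So \eqref{eq:cell} holds with $\pi(k)=\int\ind\{s-x\in I_{i-k}\}F(dx)$.

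In both cases $\pi(0)\le1/2$, and for $k\ge1$,
\[
\frac{\pi(k)}{1-\pi(0)}\le p(k):=\ind\{k=1\}+2\Pp(|S-k\ell|<\ell).
\]
The weights $p(k)$ are deterministic and sum to at most $5$. Choose $t$ so that the left side of \eqref{eq:cell} is within $\eta>0$ of $h_i$. Moving the term $k=0$ to the left gives
\[
h_i\le2(r_i+\eta)-\frac\delta4+\sum_{k\ge1}\frac{\pi(k)}{1-\pi(0)}h_{i-k}.
\]
Let $\theta=1/(2C_1\sqrt{N\ell})$. Apply Jensen's inequality and let $\eta\downarrow0$. Including the cells in $\cL$, we obtain for every $i\le-1$
\begin{equation}\label{eq:rec}
e^{\theta h_i}\le1+e^{\theta(2r_i-\delta/4)}\sum_{k\ge1}p(k)e^{\theta h_{i-k}}.
\end{equation}

\emph{Step 2: summing over paths.} We have $\theta\delta\ge\sqrt{v\delta/N}/(2C_1)\ge\sqrt M/(2C_1)\ge28$. Put $T_0=1$ and
\[
T_n=\sum_{i=i_0>i_1>\dots>i_n}\ \prod_{j=0}^{n-1}p(i_j-i_{j+1})\,e^{\theta(2r_{i_j}-\delta/4)} .
\]
Iterating \eqref{eq:rec} gives $e^{\theta h_i}\le\sum_{j<n}T_j+T_n\sup_ke^{\theta h_k}$. Each path visits distinct cells, so Lemmas \ref{lem:chain} and \ref{lem:R} give
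\[
\E T_n\le(5e^{4-\theta\delta/4})^n\le2^{-n}.
\]
Hence $T_n\to0$ almost surely. Since $G$ is bounded above, $e^{\theta h_i}\le\sum_jT_j$, and so $\E e^{\theta h_i}\le2$.

\emph{Step 3: the supremum.} Let $Y_1=\sup_{t\le0}\{G(t)-\delta|t|/4\}$. Summing over cells,
\[
\E e^{\theta Y_1}\le2e^{\theta\delta/4}\sum_{j\ge0}e^{-\theta\delta\ell j/4}\le\frac4\ell\,e^{\theta\delta/4}\le e^{2\theta v},
\]
where we used $4/\ell\le8v/\delta\le\theta v$. The definition of $G$ gives $\Psi\le\Psi_0+w+2\Xi+Y_1$. Take $Y=2\Xi+(Y_1-2v)_+$. Its exponential moment is bounded by Lemma \ref{lem:H} and the Cauchy--Schwarz inequality, since $\theta\ge1/\delta\ge\delta/N$.
\end{proof}

For part (b) we need a substitute for the buffer size. It is proved in Appendix \ref{app:long}.

\begin{lemma}\label{lem:long}
Let $b\le\infty$ and $\delta\ge C$, and suppose that the policy avoids long queues. There is a variable $Y'\ge0$ with $\E Y'\le C$ such that, at each time $t\le0$, every server holds at most $6+Y'+2\Psi/N+3\delta|t|/N$ jobs.
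\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:finish}
(a) If $v>N$, then $X$, $Q$ and $\Psi$ are at most $bN\le Mb\Phi$, and there is nothing to prove. Otherwise $\Psi_0\le bw$, because $Q\le bB_2$. Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:Psi}
\Psi\le Cb\Phi+Y .
\end{equation}
Now $Q\le\Psi$, and $X-\Lambda\le Z(0)+\Psi+\delta$ by \eqref{eq:reed}. Since $\delta\le\sqrt N\le\Phi$, the claim follows from Lemma \ref{lem:Z}, the bound on $Y$ and the Cauchy--Schwarz inequality.

(b) Choose $c$ so small that $\Phi\le cN$ implies $v\le N$, $w\le N/24$ and the condition on $\delta$ in Lemma \ref{lem:long}. At any time $t\le0$ with $B_2(t)<w$, that lemma gives
\[
Q(t)\le w(6+Y')+\Psi/12+\delta|t|/8 .
\]
Hence $\Psi_0\le w(6+Y')+\Psi/12$. As $\Psi$ is finite, Lemma \ref{lem:compare} yields
\begin{equation}\label{eq:Psib}
\E Q\le\E\Psi\le\tfrac{12}{11}\,\E\big[w(7+Y')+2v+Y\big]\le C\Phi .
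\end{equation}
This completes the proof. \qed

\section{Conclusions}
For regular service, the ability to find an idle server below one occupancy threshold controls the queues at every load, and the worst case has order $b\Phi$ in the ranges stated after Theorem \ref{thm:lower}. Without regularity we found two obstructions. A dispatcher can place jobs behind long services. At the Halfin--Whitt scale, it can also keep releases out of chosen time intervals.

Three questions are not settled here. Regularity is sufficient when $\Delta=O(\sqrt N)$, but we do not know a necessary and sufficient condition. We do not claim that Theorem \ref{thm:main} is sharp when both $\Delta\gg\sqrt N$ and $\varepsilon\ll N^{-1/2}$, where Theorem \ref{thm:general} can give more. Finally, our infinite-buffer result covers JSQ and Po$d$, but not JIQ or I1F.

\appendices

\section{Fluctuation Bounds}\label{app:fluct}
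\subsection{Proof of Lemma \ref{lem:chain}}
We apply the classical dyadic chaining argument to all the intervals at once. After multiplying $Y$ by a constant, we may assume that the tameness bounds hold for $0\le g\le1$ with a constant $C\ge1$. Put $\theta=(CN\ell)^{-1/2}\le1$ and $\theta_k=2^{k/2}\theta$. Let $j$ be the largest integer with $\theta_j\le1$.

At level $k$, split each $I_i$ into $2^k$ equal half-open pieces. Let $U_k$ be the sum over $i$ of the largest positive part of an increment of $Y$ over a level-$k$ piece of $I_i$. Let $U'$ be the sum over $i$ of the largest total variation of $Y$ over a level-$j$ piece of $I_i$. Any subinterval of $I_i$ is a disjoint union of at most two pieces from each level $k\le j$ and at most two parts of level-$j$ pieces. Therefore
\[
\sum_iY^*(I_i)\le2\sum_{k\le j}U_k+2U' .
\]
Summing over the choices of at most one piece in each $I_i$ gives
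\[
\E e^{\theta_kU_k}\le(2^k+1)^n\exp(nCN\theta_k^2\ell2^{-k})\le e^{(k+2)n}.
\]
Since $CN\ell2^{-j}=\theta_j^{-2}\le2$, we also have $\E e^{U'}\le2^{jn}e^{2n}\le e^{(j+2)n}$. With $p_k=2^{-k/2}/5$,
\[
\frac\theta{10}\sum_iY^*(I_i)\le\sum_{k\le j}p_k\theta_kU_k+p_jU' .
\]
We have $\sum_{k\le j}p_k+p_j<1$ and $\sum_{k\le j}(k+2)p_k+(j+2)p_j<4$. H\"older's inequality proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:H}}
By (R1), $A+D$ has intensity at most $(1+\mu)N$. Also $dK\le dA+dD$.

Let $g$ be a step function of either sign. By the definition of $H$, we have $\int g\,dH=\int Z\,d\nu$, where $\nu$ is the finite signed measure with
\[
\nu([k,\infty))=\int_k^\infty g(t)\,dt+\int g(k+y)\,\rho(dy).
\]
Put $\psi(k,x)=\nu([k,k+x))$ and $\phi(k)=\E\psi(k,S)$. Since $B(t)=\sum_j\ind\{k_j\le t<k_j+S_j\}$,
\begin{equation}\label{eq:split}
\int g\,dH=\sum_j\big[\psi(k_j,S_j)-\phi(k_j)\big]+\int\phi(s)\,\big(A(ds)-\Lambda\,ds\big).
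\end{equation}
The sum and the integral converge absolutely, as $\nu$ is finite. Let $\|\rho\|$ be the total mass of $|\rho|$. Minkowski's inequality gives
\[
\|\psi(\cdot,x)\|_r\le(x+2\|\rho\|)\|g\|_r\qquad\text{for }r=2,\infty .
\]
Let $q(k)=2\E[\psi(k,S)^2e^{2|\psi(k,S)|}]$, so that $\log\E e^{2\psi(k,S)}\le2\phi(k)+q(k)$. Because $S$ has an exponential moment, for $\|g\|_\infty\le c$ we have $q\le1$, $|\phi|\le1$ and $\int(q+\phi^2)\le C\int g^2$. By the Cauchy--Schwarz inequality, \eqref{eq:mart} and \eqref{eq:poisson},
\[
\E\exp\sum_j\big[\psi(k_j,S_j)-\phi(k_j)\big]\le\left(\E\exp\int q\,dK\right)^{1/2}\le\exp\left(CN\int g^2\right).
\]
The Poisson integral in \eqref{eq:split} has exponential moment at most $\exp(N\int\phi^2)$. Applying these two bounds to $2g$ and using the Cauchy--Schwarz inequality gives the first tameness bound for $\pm H$.

For the second, the definition of $Z$ gives
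\[
|Z|\le N+\bar F*(dA+dK),\qquad |dZ|\le dK+dD+(dA+dK)+F*(dA+dK).
\]
Hence
\[
|dH|\le|Z|\,dt+|\rho|*|dZ|\le N\,dt+\chi*(dA+dD)
\]
for a finite measure $\chi$ that depends only on $F$. Apply \eqref{eq:poisson} to $A+D$ and the function $s\mapsto\int g(s+y)\chi(dy)$.

Finally, apply Lemma \ref{lem:chain} to $\pm H$ on consecutive intervals of length $\ell=1600C_1^2N/\delta^2$, going backward from $0$. The exponent in that lemma is $\theta=\delta/(40C_1^2N)$, and $\theta\delta\ell/8=5$. Thus $\E e^{\theta\Xi}\le2\sum_{n\ge1}e^{4n-5(n-1)}\le C$. \qed

\subsection{Proof of Lemma \ref{lem:R}}
Let $0\le g\le1$, and consider the block $I=(na,(n+1)a]$. If it is not low, let $\tau$ be the infimum of the times in its window at which $B_2\ge w$. Otherwise let $\tau=\infty$. This is a stopping time. When it is finite, $B_2(\tau)\ge w$ and $I-\tau\subset[a,4a]$.

At each server with a nonempty buffer at time $\tau$, the next completion causes a release. Given the history at $\tau$, these completion times are independent, and by (R2) each has density at least $c_0$ on $I$. Therefore the conditional expectation of $\exp(-\int_Ig\,dV)$ is at most
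\[
\left(1-c_0\int_I(1-e^{-g})\right)^{w}\le\exp\left(-\frac{c_0w}2\int_Ig\right)=\exp\left(-4v\int_Ig\right).
\]
On a low block, $d\hat V\ge4v\,dt$. So $\exp\int_Ig\,(4v\,dt-d\hat V)$ has conditional expectation at most one given the history at time $(n-3)a$. It is determined by time $(n+1)a$. The product of these variables over one residue class of $n$ modulo $4$ therefore has mean at most one. By H\"older's inequality,
\[
\E\exp\int g\,(4v\,dt-d\hat V)\le1\qquad\text{for }0\le g\le1/4 .
\]
Since $\varepsilon N\le v$, \eqref{eq:poisson} gives $\E\exp\int g\,(dL-2v\,dt)\le1$ for $0\le g\le1$. Now
\[
dR=-dH+(dL-2v\,dt)+(4v\,dt-d\hat V),\qquad |dR|\le|dH|+dA+dD+6N\,dt .
\]
Both tameness bounds follow from Lemma \ref{lem:H}, \eqref{eq:poisson} and H\"older's inequality. \qed

\section{Proof of Lemma \ref{lem:long}}\label{app:long}
Call an arrival at time $s$ \emph{exceptional} if it is sent to a server holding more than $2X(s-)/N$ jobs, and \emph{ordinary} otherwise. Exceptional arrivals have intensity at most $N^{-2}$.

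Put $\eta=\delta/N$, and divide $(-\infty,0]$ into periods of length $1/(3\eta)$, numbered backward from $0$. This length lies between $\sqrt N/3$ and $N$. Let $\zeta_n$ be the number of exceptional arrivals in period $n$, plus one if some server that is busy at its start completes no job during it. By (R2), the latter event has conditional probability at most $CNe^{-c\sqrt N}$. Since $N\ge\delta^2$ is large, $e^{\zeta_n}$ has conditional mean at most $e^{1/6}$, given the history at the start of the period. Hence
\[
Y'=\sup_{n\ge0}\{\zeta_1+\dots+\zeta_n-n/3\}\qquad\text{satisfies}\qquad\E e^{Y'}\le\sum_{n\ge0}e^{-n/6}\le7 .
\]

Let $q(t)$ be the number of jobs at a given server. Suppose that it is busy throughout $[s,t]$, where $t\le0$, and admits no ordinary job in $(s,t]$. This interval contains at least $3\eta(t-s)-2$ whole periods, and at most $3\eta|s|+1$ periods meet $(s,0]$. Therefore
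\begin{equation}\label{eq:oneq}
q(t)\le q(s)-3\eta(t-s)+3+Y'+\eta|s| .
\end{equation}

Now suppose $q(t)>0$, and let $s\le t$ be the last time this server admitted an ordinary job. A job sent to an idle server is ordinary, so the server is busy throughout $[s,t]$. Such an $s$ exists: otherwise \eqref{eq:oneq} would hold for all $s<t$, contradicting $Q(s)=o(|s|)$. At this time,
\[
q(s)\le1+2X(s)/N\le3+2\Psi/N+2\eta|s| .
\]
Substituting into \eqref{eq:oneq} gives $q(t)\le6+Y'+2\Psi/N+3\eta|t|$. \qed

\section{Proof of Theorem \ref{thm:general}}\label{app:general}
We use only \eqref{eq:slide}, \eqref{eq:poisson}, \eqref{eq:mart} and Lemma \ref{lem:Z}, which hold for any service process. Put $y=\varepsilon N+x$. For an integer $n\in[-(b-1)N,0]$, let $t_n=n-2T-1$. Let $J_n$ be the number of jobs in service at time $t_n$ whose remaining service time exceeds $T$. By \eqref{eq:poisson}, \eqref{eq:mart} and Markov's inequality, each of the following statements fails with probability at most $e^{-x}$:
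\begin{itemize}
\item[(i)] $L(t_n,n]\le6Ty$;
\item[(ii)] the sum of $\min\{S_j/T,1\}$ over the first $\lfloor10Ty\rfloor$ releases after $t_n$ is at most $21y$;
\item[(iii)] $J_n\le2\int_{(-\infty,t_n]}\bar F(t_n+T-s)K(ds)+x$;
\item[(iv)] $\int_{(-\infty,t_n]}\bar F(t_n+T-s)A(ds)\le2N\,\E(S-T)_++x$.
\end{itemize}
In each case we used $e^z-1\le2z$ on $[0,1]$. We also require that
\begin{itemize}
\item[(v)] $X(s-)-Q*F(s)\le\Lambda+\Delta/2$ at every arrival time $s\in[-bN,0]$.
\end{itemize}
The left side of (v) is predictable, and it is at most $\Lambda+Z(s)$ for almost every $s$. Lemma \ref{lem:Z} gives $\Pp(Z(0)>\Delta/2)\le e^{-\Delta^2/(48N)}$. So the expected number of arrivals that violate (v) is at most $bN^2e^{-\Delta^2/(48N)}$. There are at most $bN$ values of $n$, and $t_n\ge-bN$ because $T\le N/25$. It remains to bound $Q(0)$ when (i)--(v) all hold.

Let $t^*\le0$ maximize the integer-valued function $Q(t)+\lceil t\rceil$, and take $n=\lceil t^*\rceil$. Then $n\ge-(b-1)N$, $Q(0)\le Q(t^*)$, $2T<t^*-t_n\le2T+1$, and
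\begin{equation}\label{eq:record}
Q(s)\le Q(t^*)+t^*-s+1\qquad\text{for all }s\le t^* .
\end{equation}

First, $(t_n,t^*]$ contains no crowded arrival. If $s$ were the last one, then \eqref{eq:slide}, (i), (v) and \eqref{eq:record} would give
\[
Q(t^*)\le Q(s)+6Ty\le Q*F(s)+1-\frac\Delta2+6Ty\le Q(t^*)+2T+4+6Ty-\frac\Delta2 .
\]
This implies $\Delta\le24Ty$, a contradiction. Hence \eqref{eq:slide}, (i) and \eqref{eq:record} give
\[
Q(t^*)\le Q(t_n)+6Ty,\qquad V(t_n,t^*]\le6Ty+2T+2\le10Ty .
\]

Next, for $u>T$, \eqref{eq:record} gives $Q(t_n+T-u)-Q(t_n)\le6Ty+T+2+u\le10yu$. Also $K(s,t_n]\le A(s,t_n]+Q(s)-Q(t_n)$. So the integral in (iii) exceeds the one in (iv) by at most
\[
\int_{u>T}\big[Q(t_n+T-u)-Q(t_n)\big]F(du)\le10y .
\]
Thus $J_n\le4N\,\E(S-T)_++23y$.

Finally, at most $6Ty$ of the jobs waiting at time $t^*$ arrived after $t_n$. The others are at servers whose buffers are nonempty throughout $[t_n,t^*]$. All but at most $J_n$ of these servers spend the whole interval $(t_n+T,t_n+2T]$ serving jobs released in $(t_n,t^*]$. By (ii), at most $21y$ servers can do so. Therefore
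\[
Q(0)\le Q(t^*)\le6Ty+b\big(4N\,\E(S-T)_++44y\big),
\]
as claimed. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
The systems below have finite buffers and regenerate when empty. The mean regeneration time is finite, by Foster's criterion applied to the largest remaining service time. The policy in (d) is periodic in time. There we use the periodic regime, which becomes stationary after a uniform time shift.

\subsection{Part (a)}
Let $n=\lfloor\varepsilon\Lambda/2\rfloor\ge\varepsilon\Lambda/4$. With probability $\varepsilon$, an arrival picks one of the first $n$ servers uniformly and joins it unless it is full. In all other cases it follows JSQ. Each of these $n$ servers is picked by a Poisson stream of rate at least $2$, and it admits jobs at rate at most $1$. Since Poisson arrivals see time averages, it is full with probability at least $1/2$. So $\E Q\ge(b-1)n/2$. \qed

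\subsection{Part (b)}
Let $j_0=16\lceil\Delta\rceil$ and $n=\lfloor\Lambda/(4j_0)\rfloor$. If $\Delta/\sqrt N$ is small enough, then $n\ge j_0$ and $cN/\Delta\le n\le N/\Delta$. Use a first group of $k=m-n$ servers and a second group of $n$ servers, and leave the rest unused. Send a job to an idle server of the first group if there is one, and otherwise to a shortest queue of the second group. This policy is in $\Pi(m,0)$, and $\Lambda-n\le k\le\Lambda$.

The first group is an $M/G/k/k$ system. By Erlang's formula, which holds for every $F$ \cite{Sev57}, its number $J$ of idle servers satisfies
\[
\Lambda\,\Pp(J=j+1)=(k-j)\,\Pp(J=j).
\]
Multiplying by $j+1$ and summing gives $\E J^2=k+(k-1-\Lambda)\E J\le N$. For $i<j\le j_0$ we have $\Pp(J=j)/\Pp(J=i)\ge(1-2n/\Lambda)^{j_0}\ge1/2$. Hence $\Pp(J<j_0/2)\le2/3$.

By the maximal ergodic inequality, the probability that some backward time average of $\ind\{J<j_0/2\}$ exceeds $3/4$ is at most $8/9$. So the event
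\[
\mathcal E=\left\{\int_s^0J(t)\,dt\ge2\Delta|s|\ \text{ for all }s<0\right\}
\]
has probability at least $1/9$.

By \eqref{eq:reed} and \eqref{eq:inverse}, $Q+O$ differs from $H+\mathcal U(\Lambda-B)$ by a constant. Also $J\le m-B\le J+n$. Thus, on $\mathcal E$, for $s\le0$,
\[
Q(0)+O(s,0]\ge Q(s)+\Delta|s|-|H(s)|-J*|\rho|(s)-J*|\rho|(0)-2n\|\rho\| .
\]
For a stationary sequence $\xi(s)\ge0$ indexed by the integers $s\le0$,
\[
\E\sup_s\{\xi(s)-\Delta|s|/8\}\le\sum_s\E(\xi(0)-\Delta|s|/8)_+\le\E\xi(0)+4\E\xi(0)^2/\Delta .
\]
Apply this to $J*|\rho|(s)$ and to $(V(s-1,s]-\mu n)_+$. Both have second moment at most $CN$, the latter because $V$ has intensity at most $\mu n$. Together with Lemma \ref{lem:H}, this gives a variable $Y\ge0$ with $\E Y\le CN/\Delta$ such that, on $\mathcal E$,
\[
Q(0)+O(s,0]\ge Q(s)+V(s-1,s]+\Delta|s|/2-Y\qquad\text{for all integers }s\le0 .
\]
Letting $s\to-\infty$ shows that some job was blocked before time $0$. Choose $s$ so that the last blocking occurred in $(s-1,s]$. The second group was full at that moment, so $Q(s)+V(s-1,s]\ge(b-1)n$, while $O(s,0]=0$. Therefore $\E Q\ge(b-1)n/9-CN/\Delta$, which proves the claim for $b\ge C$. \qed

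\subsection{Part (c)}
Call a server \emph{eligible} if it holds exactly one job and that job has remaining service time above $T$. With probability $\varepsilon$, an arrival joins an eligible server if there is one. In all other cases it follows JSQ. Put $e_T=\E(S-T-1)_+\le1$. We may assume $\E Q\le N/100$.

A job is blocked only when all servers are full, so $K(s,s+1]+Q(s+1)\ge\min\{A(s,s+1],N\}$. Markov's inequality gives $\Pp(Q>N/12)\le0.12$. Hence $\Pp(K(s,s+1]\ge N/4)\ge3/4$ for large $N$. Now
\[
P:=\sum_{k_j\le0}\bar F(T-k_j)\ge\sum_{i\ge1}\bar F(T+i)\,K(-i,-i+1],\qquad\sum_{i\ge1}\bar F(T+i)\ge e_T .
\]
By Markov's inequality, with probability at least $1/2$ the indices with $K(-i,-i+1]<N/4$ carry at most half of the weight $\sum_i\bar F(T+i)$. In that case $P\ge Ne_T/8$.

Let $J$ be the number of servers with remaining service time above $T$ at time $0$. By \eqref{eq:mart}, $\E e^{P/2-J}\le1$. So $J\ge Ne_T/16-3$ with probability at least $1/2-e^{-3}\ge2/5$.

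If an eligible server exists with probability at least $1/5$, then Little's law gives $\E Q\ge\varepsilon\Lambda T/5$. Otherwise, with probability at least $1/5$, no server is eligible and $J\ge Ne_T/16-3$. On this event $Q\ge J$, so $\E Q\ge Ne_T/80-1$. \qed

\subsection{Part (d)}
Call the times in $[-0.1,0.1]+1.1\mathbb Z$ \emph{quiet}. Send an arrival to an idle server if there is one. Failing that, send it to a server that holds exactly one job whose completion time is not quiet. If there is no such server, use JSQ. We work in the periodic regime, in which $Q(0)$ and $Q(11)$ have the same distribution.

Since $S\equiv1$, we have $X(t+1)=Q(t)+A(t,t+1]$ if no job is blocked in $(t,t+1]$. In that case,
\begin{equation}\label{eq:det}
Q(t+1)\ge Q(t)+A(t,t+1]-N .
\end{equation}
Let $\mathcal E_0$ be the event that every subinterval of $[-4,11]$ of length $1/40$ contains at most $N/32$ arrivals. Its probability tends to one. Let $\mathcal E$ be the event that $\mathcal E_0$ holds and $Q\le N/10$ on $[-3,11]$.

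On $\mathcal E$, the JSQ rule is never needed during $[-2,11]$. Indeed, at an arrival time the jobs in service with quiet completion times started in at most two intervals of length at most $0.2$. Each interval contains at most $N/4+N/10$ starts, and at most $N/10$ servers have a nonempty buffer. This excludes at most $0.8N$ servers. No job waits longer than $2$, so on $\mathcal E$ there is no release at a quiet time in $[0,11]$.

Put $t_i=1.1i$ for $0\le i\le10$. On $\mathcal E$, and for $i\le9$, the queue does not decrease on $[t_i,t_i+0.1]$ or on $[t_i+1,t_{i+1}]$. We may therefore apply \eqref{eq:det} at either $t_i$ or $t_i+0.1$, whichever gives more:
\[
Q(11)-Q(0)\ge U:=\sum_{i=0}^9\Big(\max\{A(t_i,t_i+1],\,A(t_i+0.1,t_{i+1}]\}-N\Big).
\]
We have $\E U=5\,\E\big|A(0,0.1]-A(1,1.1]\big|-10(N-\Lambda)$. If $(N-\Lambda)/\sqrt N$ is small enough and $N$ is large, then $\E U\ge c\sqrt N$ and $\E U^2\le CN$.

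Let $\tilde Q=\min\{Q,N\}$ and $U'=\sum_{i=0}^{10}|A(i,i+1]-N|$, so that $\E U'^2\le CN$. If a job is blocked in $(i,i+1]$, then $Q=2N$ at that moment, and so $Q(i+1)\ge N$. With \eqref{eq:det}, this shows that $\tilde Q(11)-\tilde Q(0)\ge-U'$ on every sample path. Hence
\[
0=\E[\tilde Q(11)-\tilde Q(0)]\ge\E U-\E\big[(|U|+U')\ind_{\mathcal E^c}\big]\ge c\sqrt N-C\sqrt{N\,\Pp(\mathcal E^c)} .
\]
So $\Pp(\mathcal E_0\setminus\mathcal E)\ge c$ for large $N$. On this event $Q$ exceeds $N/10$ at some time in $[-3,11]$, and it exceeds $N/20$ during the preceding $1/40$ units of time. Averaging over time gives $\E Q\ge cN$. \qed

\section{Proof of the Corollaries}\label{app:cor}
By Little's law, the admission rate equals $\E B$, and $\E W=\E Q/\E B$. The admission rate is at least $(1-\varepsilon)\Lambda\Pp(B<m)$, and $\E B\ge\Lambda\Pp(B\ge m)$. If $\lambda\ge1/2$ and $\varepsilon\le1/2$, it follows that $\E B\ge\Lambda/3$, and so
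\begin{equation}\label{eq:little}
\E W\le6\,\E Q/N .
\end{equation}

\subsection{Proof of Corollary \ref{cor:wait}}
The bound on $\E W$ follows from Theorem \ref{thm:main} and \eqref{eq:little}. The rate $\Lambda\Pp(\mathcal W)$ is the sum of the release rate and the blocking rate. By (R1), the release rate is at most $\mu\E Q$.

For the blocking rate, let $s$ be the last crowded arrival in $(-a,0]$, if there is one. By \eqref{eq:reed}, $X(s)\ge\Lambda$ and $Z=H-H*F$,
\[
\bar F(a)\,O(-a,s]\le O(s)-O*F(s)\le Z(s)+Q*F(s)\le2\Xi+\Psi+C\delta .
\]
Here $\bar F(a)\ge3ac_0$. All other jobs blocked in $(-a,0]$ are leaks. Thus the blocking rate is at most $C(\E\Psi+\Phi)$. The bounds on $\Pp(\mathcal W)$ follow from \eqref{eq:Psi} and \eqref{eq:Psib}.

For Po$d$, use the parameters listed after Theorem \ref{thm:main}, for which $\Delta\ge N^{1-\alpha}/2$. If $b=\infty$, then $\E B=\Lambda$, and Jensen's inequality gives
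\[
\mu\,\E W\ge\Pp(\mathcal W)=\E[(B/N)^d]\ge\lambda^d .
\]
The right side tends to zero only if $dN^{-\alpha}\to\infty$. \qed

\subsection{Proof of Corollary \ref{cor:general}}
(a) For the upper bound, apply Theorem \ref{thm:general} with $x=\varepsilon N$ and a minimizing $T$. Then $25T(\varepsilon N+x)\le50N\varphi\le\Delta$. Since $Q\le bN$, the exceptional event contributes at most $1$ to $\E Q$ when $C$ is large.

For the lower bound, let $T\ge0$ solve $\varepsilon T=\E(S-T-1)_+$. Then $\varphi\le\varepsilon(2T+1)$. Use Theorem \ref{thm:lower}(c) if $T\ge1$, and Theorem \ref{thm:lower}(a) otherwise.

(b) Apply Theorem \ref{thm:general} with $x=\sqrt N$ and $T=(\kappa/50)\log N$. Uniformly over $\Pi_\kappa$,
\[
Q\le O(\sqrt N\log N)+4bN\,\E(S-T)_+
\]
except with probability $e^{-\Omega(\log^2N)}$. Since $T\to\infty$, \eqref{eq:little} gives $\E W\to0$.

If $\E e^{\gamma S}<\infty$ and $\kappa\ge50/\gamma$, then $N\,\E(S-T)_+=O(1)$. By \eqref{eq:reed}, convexity and stationarity,
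\[
\E(X-\Lambda-k\sqrt N\log N)_+\le\E(Z(0)-\sqrt N\log N)_++\E(Q-(k-1)\sqrt N\log N)_+ .
\]
The first term is $e^{-\Omega(\log^2N)}$ by Lemma \ref{lem:Z}. For a large constant $k$, so is the second.

Conversely, suppose that the left side of \eqref{eq:old} is $O(\log N/\sqrt N)$ uniformly over $\Pi_\kappa$. The policies of Theorem \ref{thm:lower}(c) with $\varepsilon=N^{-1/2}$ are in $\Pi_\kappa$, and they block a job only when $X=bN$. For them,
\[
\E Q=\E X-\Lambda+\Lambda\Pp(X=bN)\le2\,\E(X-\Lambda)_+=O(\sqrt N\log N),
\]
uniformly in $T$. Take $T=r\log N$ with $r$ a large constant. Theorem \ref{thm:lower}(c) then forces $\E(S-r\log N-1)_+=O(\log N/\sqrt N)$. Hence the tail of $S$ decays exponentially. \qed

\end{document}
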